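\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
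\newtheorem{construction}[definition]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{The anomaly of Wegner duality\\ on the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three spatial dimensions, gauging the one-form symmetry of $\Z_N$ lattice
gauge theory exchanges electric and magnetic operators, so self-dual models have
a non-invertible symmetry. We determine when this symmetry is compatible with a
trivially gapped phase. If arbitrary neutral spins are allowed, a self-dual
invertible state exists if and only if every prime factor of $N$ is $1$
modulo~$4$. In particular there is none for Wegner's $\Z_2$ theory.

The necessity of this condition had been derived in field theory, assuming a
topological low energy description. Our proof uses only lattice operators,
allows for tails, and needs no translation invariance. For even $N$ it rests on
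the non-planarity of the graph $K_{3,3}$. We prove sufficiency by constructing
exactly self-dual commuting Pauli Hamiltonians.
\end{abstract}

\tableofcontents

\section{Introduction}

A finite symmetry is gauged by summing over networks of its defects. Sometimes
the result is again the system one started with. Gauging is then itself a
symmetry, though not an invertible one, and it restricts the phases which the
system can realise.

The basic example is Kramers--Wannier duality. It exchanges order and disorder
in a spin chain, and so a self-dual chain cannot have a unique gapped ground
state \cite{Levin,SSS}. This is a constraint of Lieb--Schultz--Mattis type. For
chains such constraints can be proved directly, and \cite{ZHY} gives a necessary
and sufficient criterion for a large family of dualities.

The next dimension in which ordinary gauging can be a self-duality is $3+1$.
Here the symmetry is the one-form symmetry of $\Z_N$ gauge theory, and gauging
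it is Wegner's electric-magnetic duality \cite{Wegner}. The associated defects
were constructed in \cite{KNY,CCHLS,KOZ}. For the duality in Hamiltonian lattice
models see \cite{CHZ,GST,IWFS,SS}.

\medskip

Choi, C\'ordova, Hsin, Lam and Shao \cite{CCHLS} showed that a self-dual bosonic
field theory can flow to a trivially gapped phase only if all prime factors of
$N$ are $1$ modulo $4$. Their argument lists the partition functions of
invertible topological field theories on closed 4-manifolds and asks which of
them are invariant under gauging. It was extended in \cite{ACL,ABCGR,CHZ}.
Gorantla, Shao and Tantivasadakarn \cite{GST} argued that the same constraint
holds for self-dual deformations of $\Z_2$ lattice gauge theory, and found a
model consistent with it. To our knowledge no proof for lattice systems has been
given for any $N$.

The passage from field theory to the lattice is not automatic. Apte, C\'ordova
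and Lam \cite{ACL} showed that for $N=3$, say, even topological field theories
which are not invertible cannot preserve the duality. Yet the cubic lattice
carries a self-dual gapped pure state for every $N$
(Example~\ref{ex:models}). Moreover, for $N=2$ the obstruction of \cite{CCHLS}
is visible only on 4-manifolds without spin structure, and a state on the cubic
lattice does not come with a way of being placed on such a manifold.

\medskip

In this paper we settle the question on the lattice. We take ``trivially
gapped'' to mean that the ground state is \textsl{invertible}: after stacking
with a second system, it can be disentangled by an automorphism with rapidly
decaying tails (Definition~\ref{def:invertible}). The disentangler need not
respect any symmetry. Besides the gauge field we admit neutral ``spectator''
spins. They may interact with the gauge field, and the duality may act on them
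by any quantum cellular automaton $\alpha$. Our result
(Theorems~\ref{thm:nogo} and~\ref{thm:model}) is the following.

\medskip

\noindent
\textbf{Theorem. }
For $N\geq 2$ the following are equivalent.
\begin{enumerate}
\item For some choice of spectators and $\alpha$, there is a self-dual
invertible state.
\item For some choice of spectators and $\alpha$, there is a translation
invariant self-dual Hamiltonian with commuting finite-range Pauli terms, such
that exactly one state minimises all terms, and this state is gauge invariant
and is prepared from a product state by a finite-depth circuit.
\item Every prime factor of $N$ is congruent to $1$ modulo $4$.
\end{enumerate}

\medskip

The implication (i)$\,\Rightarrow\,$(iii) is based on one principle:
\begin{quote}
``In an invertible state a network of flux lines can be assembled from gauge
invariant pieces, provided it is accompanied by the right Wilson lines.''
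\end{quote}
After fixing notation in Section~\ref{sec:states}, we prove this in
Section~\ref{sec:networks} for a network in the shape of the complete bipartite
graph $K_{3,3}$ (Proposition~\ref{prop:dyon}). The ratio of charge to flux is a
number $p\in\Z_N$. In a self-dual state the duality produces a second way to
assemble the network, and in Section~\ref{sec:anomaly} we compare the two. A
linking argument gives $p^2=-1$. For even $N$ the two ways differ in addition by
a sign, and this sign cannot be distributed over the vertices of $K_{3,3}$. The
implication (iii)$\,\Rightarrow\,$(ii) is proved in Section~\ref{sec:models},
which is independent of Sections~\ref{sec:networks} and~\ref{sec:anomaly}.

Several ingredients have earlier sources. That a truncated symmetry disturbs a
short-range entangled state only along its boundary is used in \cite{KLXHC} to
treat anomalies of invertible symmetries. We cut a flux line by an argument
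modelled on the theory of spin chains \cite{Matsui,KSY}. The sign obstruction on
a $3\times3$ array is that of P\'olya \cite{Polya}, also familiar from the
Mermin--Peres square \cite{Mermin}, and the relevance of $K_{3,3}$ to exchange
statistics is known from \cite{HKR}. Section~\ref{sec:models} uses Haah's
module formalism \cite{Haah}.

\section{Self-dual and invertible states}
\label{sec:states}

In Section~\ref{subsec:duality} we recall the duality as an automorphism of the
algebra of gauge invariant operators, as in \cite{GST,IWFS,SS}. In
Section~\ref{subsec:invertible} we define invertible states and derive the
estimates which we will need.

\subsection{Wegner duality}
\label{subsec:duality}

Fix $N\geq2$ and put $\zeta=e^{2\pi i/N}$. Cells of the cubic lattice $\Z^3$ are
located at their centres, and distances are measured in the maximum norm. Links
are oriented along the positive axes, and plaquettes by their positive normals.
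Let $C^j$ be the group of finitely supported $\Z_N$-valued functions on
$j$-cells, with its standard pairing $\langle-,-\rangle$. We write $\delta$ for
the coboundary and $\partial$ for its transpose. Both complexes are exact in
degrees $1$ and $2$.

Translation by $(\frac12,\frac12,\frac12)$ exchanges links and plaquettes. It
gives maps $\tau\colon C^1\to C^2$ and $\tau\colon C^2\to C^1$ which preserve
the pairing and satisfy
\begin{equation}\label{eq:tau}
\tau\delta=\partial\tau\ \text{ on }C^1,\qquad
\tau\partial=\delta\tau\ \text{ on }C^2,\qquad \tau^2=T,
\end{equation}
where $T$ is translation by $(1,1,1)$.

On every link we place a qudit $\C^N$ with shift operator $X$ and clock operator
$Z$. Their products $X(u)$, $Z(a)$ with exponents $u,a\in C^1$ obey
$Z(a)X(u)=\zeta^{\langle a,u\rangle}X(u)Z(a)$. In addition there may be
\textsl{spectators}, i.\,e.\ spins of uniformly bounded dimension, at most one
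at each point of $\frac12\Z^3$. Link qudits and spectators are both called
\textsl{sites}. We write $\A$ for the quasi-local $C^*$-algebra and $\A(S)$ for
the algebra of the sites in a region $S$. The \textsl{Gauss operator} at a
vertex $y$ is $G_y=X(\delta1_y)$, so that
\begin{equation}\label{eq:GZ}
G_y\,Z(a)=\zeta^{-(\partial a)(y)}\,Z(a)\,G_y .
\end{equation}

An operator is \textsl{gauge invariant} if it commutes with all $G_y$. Put
$B(v)=Z(\partial v)$ for $v\in C^2$. The local gauge invariant operators are
spanned by the products $X(u)B(v)A$, where $A$ is a local spectator operator.
Let $\Sy$ be their algebra modulo the relations $G_y=1$.

\begin{definition}
Let $\alpha$ be an automorphism of the spectator algebra such that
$\alpha^{\pm1}$ enlarge supports by a bounded distance. The \textsl{Wegner
duality} is the map
\begin{equation}\label{eq:D}
D\colon\Sy\longrightarrow\Sy,\qquad
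X(u)\,B(v)\,A\longmapsto B(\tau u)\,X(-\tau v)\,\alpha(A).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:D}
$D$ is a $*$-automorphism. There is a constant $r_0$ such that for every gauge
invariant unitary $s$ supported in a box, $D(s)$ is represented by a gauge
invariant unitary supported in the $r_0$-neighbourhood of that box.
\end{lemma}

\begin{proof}
The class of $X(u)B(v)$ depends only on $(\delta u,\partial v)$, and distinct
pairs give linearly independent classes. By \eqref{eq:tau}, $D$ acts on these
pairs by the bijection $(\delta u,\partial v)\mapsto(-\tau\partial v,\tau\delta
u)$, and it preserves the relation $B(v)X(u)=\zeta^{\langle v,\delta
u\rangle}X(u)B(v)$. This proves the first statement.

A cycle supported in a box bounds in the $1$-neighbourhood of the box. Hence
$D(s)$ lies in the image of the finite-dimensional $C^*$-algebra of gauge
invariant operators of a bounded neighbourhood of the box. Unitaries lift along
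surjections of finite-dimensional $C^*$-algebras.
\end{proof}

On a finite torus the operator implementing \eqref{eq:D} annihilates all states
with non-zero one-form charge \cite{GST}, whence the name non-invertible
symmetry. We will only work in infinite volume.

\begin{definition}
A state $\omega$ on $\A$ is \textsl{gauge invariant} if $\omega(G_y)=1$ for all
$y$. Such states correspond bijectively to states on $\Sy$. A gauge invariant
state is \textsl{self-dual} if $\omega\circ D=\omega$. A Hamiltonian
$\mathsf H$ with gauge invariant finite-range terms is \textsl{self-dual} if $D$
permutes the classes of its terms in $\Sy$.
\end{definition}

We impose Gauss's law as a constraint. Thus a \textsl{ground state} is a gauge
invariant state with $\omega(s^*[\mathsf H,s])\geq0$ for all $s\in\Sy$. If
$\mathsf H$ is self-dual, then $D$ permutes its ground states.

\begin{example}\label{ex:models}
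\begin{enumerate}
\item
The Hamiltonian $-\sum_l(X_l+X_l^*)-\sum_f(B_f+B_f^*)$, summed over all links
$l$ and plaquettes $f$, is self-dual. For $N=2$ it is Wegner's model at its
self-dual coupling.
\item
Keep only the vertical links and the horizontal plaquettes in (i). The result is
still self-dual, and its terms commute. Exactly one gauge invariant state
minimises all terms, namely a stack of two-dimensional toric codes. This state
is pure, gapped and self-dual for every $N$. So a spectral gap alone imposes no
condition on $N$.
\end{enumerate}
\end{example}

\subsection{Invertible states}
\label{subsec:invertible}

A non-increasing function $f\geq0$ is \textsl{rapidly decaying} if
$f(r)=O(r^{-n})$ for all $n$.

\begin{definition}\label{def:invertible}
An automorphism $\theta$ of $\A$ is \textsl{quasi-local} if there is a rapidly
decaying $f$ such that
\[
\|[\theta(A),A']\|\leq f(|x-y|)\,\|A\|\,\|A'\|
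\]
for all operators $A,A'$ on single sites $x,y$. A state $\omega$ is
\textsl{short-range entangled} if $\varphi=\omega\circ\beta$ is a pure product
state for some quasi-local $\beta$. It is \textsl{invertible} if
$\omega\otimes\omega'$ is short-range entangled for some state $\omega'$ of
additional spectators.
\end{definition}

Finite-depth circuits, quantum cellular automata, finite-time evolutions of
local Hamiltonians and the spectral flow along gapped paths \cite{BMNS} are all
quasi-local. The inverse of a quasi-local automorphism is quasi-local with the
same $f$.

Let $\Ex_S$ be the conditional expectation onto $\A(S^c)$ given by averaging
over the unitaries of the sites in $S$, and put $F(S,S')=\sum_{x\in S,\,y\in
S'}f(|x-y|)$. We write $\chi_S$ for the restriction of a state $\chi$ to
$\A(S)$. The swaps in the next proof are used as in \cite{ANW}.

\begin{lemma}\label{lem:cluster}
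Let $\theta$ be quasi-local, $\varphi$ a product state and
$\chi=\varphi\circ\theta$.
\begin{enumerate}
\item For $A\in\A(S)$ we have
$\|\theta(A)-\Ex_{S'}\theta(A)\|\leq2F(S,S')\|A\|$.
\item If $S\subset\Lambda$ and $S'\subset\Lambda^c$, then
\[
\|\chi_{S\cup S'}-\chi_S\otimes\chi_{S'}\|\leq
c\,\big(F(S,\Lambda^c)+F(S',\Lambda)\big),
\]
where $c$ depends only on the largest dimension $n$ of a site.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Ex_S$ is a product of commuting contractions, $\|A-\Ex_SA\|$ is at most
$\sum_{x\in S}\sup_U\|[A,U]\|$, where $U$ runs over the unitaries at $x$.

For (i), let $U$ be a unitary at $y$ and apply this bound to $\theta^{-1}(U)$.
We get
\[
\|[\theta(A),U]\|=\|[A,\theta^{-1}(U)]\|\leq2\|A\|\sum_{x\in S}f(|x-y|).
\]
Now sum over $y\in S'$.

For (ii) we may take $S,S'$ finite. Adjoin a copy of every site $x\in S\cup S'$,
and let $\Sigma_x$ swap $x$ with its copy. Put $W=\prod_{x\in
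S}(\theta\otimes\mathrm{id})(\Sigma_x)$, and define $W'$ likewise for $S'$. Then
\begin{equation}\label{eq:swap}
\theta(A)\otimes1=WW'(1\otimes A)W'^*W^*\qquad\text{for }A\in\A(S\cup S').
\end{equation}
Each $\Sigma_x$ is a sum of at most $n^2$ products of matrix units, so
\[
\|W-\Ex_{\Lambda^c}W\|\leq n^2F(S,\Lambda^c),\qquad
\|W'-\Ex_\Lambda W'\|\leq n^2F(S',\Lambda).
\]
Replace $W,W'$ in \eqref{eq:swap} by these two contractions, which have disjoint
supports, and evaluate in the product of $\varphi$ with the tracial state of the
copies. As a function of $A$ the result is a product of two positive
functionals. Its distance from $\chi_{S\cup S'}$ is at most twice the sum of the
two errors. Finally, a state within $\eps$ of a product of positive functionals
is within $O(\eps)$ of the product of its marginals.
\end{proof}

Now let $\omega$ be gauge invariant and short-range entangled, with
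$\varphi=\omega\circ\beta$. Let $P_x$ be the support projection of $\varphi$ at
the site $x$. For a $1$-cochain $u$, possibly of infinite support, $\Ad X(u)$ is
an automorphism of $\A$. We put $\omega^u=\omega\circ\Ad X(u)^*$ and
$\chi^u=\omega^u\circ\beta$, and we call $\delta u$ the \textsl{flux} of these
pure states.

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item If $\delta u=\delta u'$ within distance $2$ of a box, then $\omega^u$ and
$\omega^{u'}$ agree on that box.
\item $1-\chi^u(P_x)\leq g(\dist(x,\supp\delta u))$ for a rapidly decaying $g$
independent of $u$.
\item Lemma~\ref{lem:cluster}(ii) applies to $\chi^u$, with $f$ independent of
$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On the box, $u-u'=\delta\lambda$ for some $\lambda\in C^0$, and $\omega$ is
invariant under $\Ad X(\delta\lambda)$.

(ii) By Lemma~\ref{lem:cluster}(i) we can approximate $\beta(P_x)$ by an
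operator in the cube around $x$ of half-width $\dist(x,\supp\delta u)-3$. Now
apply (i) with $u'=0$.

(iii) We have $\chi^u=\varphi\circ\theta$ with $\theta=\beta^{-1}\circ\Ad
X(u)^*\circ\beta$. For $A,A'$ at sites $x,y$, approximate $\beta(A),\beta(A')$
in cubes of half-width $|x-y|/3$. As $\Ad X(u)^*$ preserves supports, this
bounds $\|[\theta(A),A']\|$ uniformly in $u$.
\end{proof}

We will also use Uhlmann's theorem \cite{Uhlmann} in the following form. Let
$\xi\in\Hi\otimes\mathcal K$ and $\xi'\in\Hi\otimes\mathcal K'$ be unit vectors,
with $\dim\mathcal K\leq\dim\mathcal K'<\infty$. If their reduced states on
$\Hi$ differ by at most $\eps$ in trace norm, then $\|(1\otimes
V)\xi-\xi'\|^2\leq\eps$ for some isometry $V\colon\mathcal K\to\mathcal K'$.

\section{Networks of flux lines}
\label{sec:networks}

Throughout this section $\omega$ is gauge invariant and short-range entangled,
$\varphi=\omega\circ\beta$, and $\psi$ is the GNS vector of $\omega$.
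Self-duality is not assumed. We describe our network in
Section~\ref{subsec:geometry} and cut it into pieces in
Section~\ref{subsec:cut}. In Section~\ref{subsec:gauss} we make the pieces gauge
invariant.

\subsection{The network}
\label{subsec:geometry}

We think of $K_{3,3}$ as a $3\times3$ array. Its nine \textsl{edges} $e=(i,j)$
are the entries, and its six \textsl{nodes} $\nu$ are the rows and the columns.
A \textsl{flow} is a matrix $\gamma\in\Z_N^{3\times3}$ whose rows and columns
all sum to zero. We write $\gamma_e$ for an entry and $\gamma_\nu$ for a row or
column of $\gamma$.

Let $L$ be a large integer. In units of $L$, define segments and rectangles
\begin{align*}
E_{(i,j)}&=\{100i\}\times\{100j\}\times[-20,20],\\
R_{\text{row }i}&=\{100i\}\times[100,300]\times[20,50],\\
R_{\text{column }j}&=[100,300]\times\{100j\}\times[-50,-20].
\end{align*}
Let $O_e^+$ and $O_e^-$ be the upper and lower endpoint of $E_e$. We write
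$E_e(r)$, $R_\nu(r)$ and $O_e^\pm(r)$ for the closed $rL$-neighbourhoods, which
are boxes. We only use $r\leq7$. Then the boxes $E_e(r)$ are more than $20L$
apart from each other, and so are the boxes $R_\nu(r)$. The box $E_e(r)$ meets
the box of its row in $O_e^+(r)$, that of its column in $O_e^-(r)$, and no
others.

A flow $\gamma$ determines a cycle $\ell(\gamma)\in C^1$. It has weight
$\gamma_e$ on the vertical line through $E_e$ between the heights $\pm50L$, and
it is closed up along the sides of the rectangles $R_\nu$ which lie at these
heights. Near $E_e(7)$ this cycle depends only on $\gamma_e$, and near
$R_\nu(7)$ only on $\gamma_\nu$. Choose $v(\gamma)\in C^2$, linear in $\gamma$,
with $\partial v(\gamma)=\ell(\gamma)$, and put
\[
M(\gamma)=X(\tau v(\gamma)).
\]
The vector $M(\gamma)\psi$ is fixed by all Gauss operators, and by
\eqref{eq:tau} its flux is $\tau\ell(\gamma)$.

\medskip

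\noindent
\textbf{Convention. }
All objects below may depend on $L$. We write $a\approx b$ if the norm of $a-b$
tends to $0$ as $L\to\infty$. We allow ourselves a bounded number of
\textsl{ancillas}. These are extra neutral sites of arbitrary finite dimension
which are in a pure product state in $\psi$, and on which $\beta$ and $D$ act
trivially. They do not affect the estimates of Section~\ref{subsec:invertible}.

\medskip

We call the elements of $\A(S)$ \textsl{bare} and those of $\beta(\A(S))$
\textsl{dressed} operators in $S$, and we speak of bare and dressed reduced
states accordingly. For the dressed sites $\psi$ is a product vector. We say
that a set of dressed sites is \textsl{empty} in a state if the product of the
projections $\beta(P_x)$ over this set has expectation $\approx1$. Projecting
then changes the state vector by $o(1)$. Three facts will be used repeatedly.
\begin{itemize}
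\item
Let $S$ have diameter $O(L)$, and let $S'$ be its $L$-neighbourhood. By
Lemma~\ref{lem:cluster}(i), bare contractions in $S$ are $\approx$ dressed
contractions in $S'$, uniformly, and the same holds with ``bare'' and
``dressed'' exchanged. By polar decomposition this also holds for unitaries.
Hence a reduced state of either kind on $S'$ determines that of the other kind
on $S$ up to $o(1)$.
\item
In particular $\omega(AA')\approx\omega(A)\omega(A')$ for bare contractions in
regions of diameter $O(L)$ which are at least $3L$ apart.
\item
If the flux is contained in a straight line, or has support of diameter $O(L)$,
then $O(L^3)$ sites at distance at least $L/2$ from it are empty. In the second
case the set of all such sites is empty. This follows by summing
Lemma~\ref{lem:flux}(ii).
\end{itemize}

\subsection{Cutting flux lines}
\label{subsec:cut}

We first consider a single infinite line. For each edge $e$ we introduce
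ancillas $K_e^\pm$ located at $O_e^\pm$, and ancillas $\widetilde K_e^\pm$
located at the midpoint of $E_e$.

\begin{lemma}\label{lem:cut}
Let $m\in\Z_N$, and let $\delta u$ be the image under $\tau$ of the vertical
line through $E_e$ with weight $m$. For large enough ancillas there is a dressed
unitary $k_e(m)=W\,V^+V^-$ in $E_e(1)$, with $k_e(0)=1$, such that:
\begin{enumerate}
\item $V^\pm$ acts on $O_e^\pm(1)$ and $\widetilde K_e^\pm$, and $W$ does not
act on $K_e^\pm$;
\item after $k_e(m)$ is applied to $\omega^u$, the sites of $E_e(1)$ other than
$K_e^\pm$ are empty.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with $\chi=\chi^u$ and apply $\beta$ at the end. In Steps 1 and 2 there
are no ancillas. Let $z$ be the height and $\rho$ the horizontal distance from
the line through $E_e$. Write $O^\pm=O_e^\pm(1)$, let $I$ be the rest of
$E_e(1)$, and consider the two infinite cones
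\[
U^\pm=\{\pm z>21L,\ \rho\leq|z|-20L\}.
\]

\textsl{Step 1: Removing the surroundings.}
A site outside $U^+\cup E_e(1)\cup U^-$ satisfies $\rho>L$ and $|z|<\rho+20L$.
There are $O(\rho^2)$ such sites for each $\rho$, so by
Lemma~\ref{lem:flux}(ii) the sum of $1-\chi(P_x)$ over all of them tends to $0$.
Projecting these sites onto $\varphi$, we may replace $\chi$ by a pure state
$\chi'$ on $U^+\cup E_e(1)\cup U^-$.

This region has $O(s^2)$ sites at each distance $s>L$ from the plane $z=20L$.
Lemma~\ref{lem:flux}(iii) with $\Lambda=\{z>20L\}$ therefore gives
\begin{equation}\label{eq:product}
\chi'_{U^+\cup I\cup O^-\cup U^-}\approx
\chi'_{U^+}\otimes\chi'_{I\cup O^-\cup U^-}.
\end{equation}
The same holds with the signs exchanged.

\textsl{Step 2: The GNS space factorises.}
The GNS representation of $\chi'$ is the tensor product of the defining
representation of the matrix algebra $\A(E_e(1))$ with an irreducible
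representation $(\pi,\Hi_0)$ of $\A(U^+\cup U^-)$. The von Neumann algebras
$\mathcal M^\pm=\pi(\A(U^\pm))''$ commute and generate all bounded operators on
$\Hi_0$, so they are factors. Hence $\chi'_{U^+}\otimes\chi'_{U^-}$ is a factor
state, with von Neumann algebra $\mathcal M^+\,\overline\otimes\,\mathcal M^-$.

By \eqref{eq:product}, for large $L$ this state is at distance less than $2$
from the type~I factor state $\chi'_{U^+\cup U^-}$. Two factor states at
distance less than $2$ are not disjoint, and thus quasi-equivalent \cite{BR}. So
$\mathcal M^\pm$ are of type~I, and $\Hi_0=\Hi^+\otimes\Hi^-$ with $\A(U^\pm)$
acting irreducibly on $\Hi^\pm$. We can now read \eqref{eq:product} as a
statement about density matrices in trace norm.

\textsl{Step 3: Two cuts.}
Approximate the two factors on the right of \eqref{eq:product} by density
matrices of finite rank, and purify them in $K_e^+$ and $\widetilde K_e^+$,
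respectively. The left-hand side is purified by $O^+$. Uhlmann's theorem gives
an isometry from the Hilbert space of $O^+$ to $K_e^+\otimes\widetilde K_e^+$
after which $U^+\cup K_e^+$ is in a state $\approx$ a pure state. We realise
this isometry by a unitary $V^+$ which leaves the lattice sites of $O^+$ in the
state $\varphi$. Define $V^-$ in the same way.

After $V^+V^-$ the total state is pure, and both $U^\pm\cup K_e^\pm$ are
approximately pure. Hence so is the remaining finite system, which consists of
the sites of $E_e(1)$ other than $K_e^\pm$. Let $W$ rotate its state to
$\varphi$. For $m=0$ we have $\chi=\varphi$ and may take all three unitaries to
be $1$.
\end{proof}

Property (ii) only involves the dressed reduced state on $E_e(1)$. This allows
us to use the same unitaries on the network.

\begin{lemma}\label{lem:pieces}
There are bare unitaries $a_e(m)$ in $E_e(2)$ with $a_e(0)=1$, bare unitaries
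$b_\nu(\gamma_\nu)$ in $R_\nu(2)$, and phases $Q(\gamma)$ such that for all
flows $\gamma$
\begin{equation}\label{eq:pieces}
M(\gamma)\psi\approx Q(\gamma)\prod_ea_e(\gamma_e)\prod_\nu
b_\nu(\gamma_\nu)\,\psi .
\end{equation}
\end{lemma}

\begin{proof}
Put $\Phi=\prod_ek_e(\gamma_e)M(\gamma)\psi$. Let $S_\nu$ consist of the lattice
sites of $R_\nu(1)$ outside the cubes $O_e^\pm(1)$, together with the three
ancillas $K_e^\pm$ in $R_\nu$. By Lemma~\ref{lem:flux}(i), on $E_e(2)$ the bare
reduced state of $M(\gamma)\psi$ is that of the infinite line of weight
$\gamma_e$. So Lemma~\ref{lem:cut}(ii) holds for $\Phi$. The sites outside all
boxes $E_e(1)$ and $R_\nu(1)$ are far from the flux. Altogether, the complement
of $\bigcup_\nu S_\nu$ is empty in $\Phi$. In particular the dressed reduced
state of $\Phi$ on $\bigcup_\nu S_\nu$ is approximately pure.

Next apply Lemma~\ref{lem:flux}(iii) successively with $\Lambda=R_\nu(2)$. It
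shows that the dressed reduced state of $M(\gamma)\psi$ on $\bigcup_\nu
R_\nu(1)$ is $\approx$ the product of its six marginals. By
Lemma~\ref{lem:flux}(i), up to $o(1)$ the marginal on $R_\nu(1)$ depends only on
$\gamma_\nu$. By Lemma~\ref{lem:cut}(i), the reduced state of $\Phi$ on
$\bigcup_\nu S_\nu$ arises from this state by a separate channel for each $\nu$,
which again depends only on $\gamma_\nu$. Thus it is
$\approx\bigotimes_\nu\rho_\nu(\gamma_\nu)$ for certain states
$\rho_\nu(\gamma_\nu)$ on $S_\nu$.

Since the product is approximately pure, so is each factor. Choose a dressed
unitary on $S_\nu$ which prepares $\rho_\nu(\gamma_\nu)$ from $\varphi$ up to
$o(1)$. These six unitaries prepare $\Phi$ from $\psi$ up to a phase and an
error $o(1)$. Finally, approximate them and the $k_e(m)^*$ by bare unitaries.
\end{proof}

\subsection{Restoring Gauss's law}
\label{subsec:gauss}

The duality cannot be applied to \eqref{eq:pieces}, because the pieces are not
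gauge invariant. The only essential violation is a charge at the ends of the cut
lines, and a Wilson line cancels it.

\begin{proposition}\label{prop:dyon}
There are $p\in\Z_N$ and gauge invariant bare unitaries $c_e(m)$ in $E_e(4)$ and
$d_\nu(\gamma_\nu)$ in $R_\nu(4)$ such that for all flows $\gamma$
\begin{equation}\label{eq:dyon}
Z\big(p\,\ell(\gamma)\big)M(\gamma)\psi\approx
Q(\gamma)\prod_ec_e(\gamma_e)\prod_\nu d_\nu(\gamma_\nu)\,\psi .
\end{equation}
\end{proposition}

\begin{proof}
We suppress the arguments $\gamma_e,\gamma_\nu$ and consider
\begin{equation}\label{eq:Phi}
\Phi:=\prod_\nu b_\nu\,\psi\approx Q(\gamma)^{-1}\prod_ea_e^*\,M(\gamma)\psi .
\end{equation}
Let $Y_e^\pm$ be the set of vertices in $O_e^\pm(3)$. For a finite set $Y$ of
vertices put $G(Y)=\prod_{y\in Y}G_y$. This operator is supported on the links
which leave $Y$.

\textsl{Step 1: The ends have definite charges.}
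If a vertex lies in none of the sets $Y_e^\pm$, its Gauss operator commutes with
all $b_\nu$ or with all $a_e$. The joint projection onto $G_y=1$ for vertices of
the first kind fixes $\Phi$. That for the second kind fixes the right-hand side
of \eqref{eq:Phi}. So the joint projection $P_{\mathrm{out}}$ for all these
vertices satisfies
\begin{equation}\label{eq:out}
P_{\mathrm{out}}\Phi\approx\Phi .
\end{equation}

For $Y$ the vertex set of $E_e(3)$, the operator $G(Y)$ commutes with all
$a_{e'}$. Together with \eqref{eq:Phi} and \eqref{eq:out} this gives
$G(Y_e^+)G(Y_e^-)\Phi\approx\Phi$. On the other hand, $G(Y_e^+)$ only meets the
$b_\nu$ of a row and $G(Y_e^-)$ only that of a column. By clustering of
$\omega$,
\[
1\approx\langle\Phi,G(Y_e^+)G(Y_e^-)\Phi\rangle\approx
\langle\Phi,G(Y_e^+)\Phi\rangle\,\langle\Phi,G(Y_e^-)\Phi\rangle .
\]
As $G(Y_e^\pm)$ are unitaries whose $N$-th power is $1$, there is $n_e\in\Z_N$
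with
\begin{equation}\label{eq:charge}
G(Y_e^\pm)\Phi\approx\zeta^{\pm n_e}\Phi .
\end{equation}
The expectation of $a_eG(Y_e^+)a_e^*$ in $M(\gamma)\psi$ depends only on
$\gamma_e$, by Lemma~\ref{lem:flux}(i). Hence $n_e=n_e(\gamma_e)$, and
$n_e(0)=0$.

\textsl{Step 2: The charge is proportional to the flux.}
For $Y$ the vertex set of $R_\nu(3)$ we have $G(Y)\Phi=\Phi$. So for large $L$,
$\sum_{e\in\nu}n_e(\gamma_e)=0$ for every node $\nu$ and every flow. Every
triple with sum zero occurs as $\gamma_\nu$. The triples $(m,0,-m)$ and
$(0,m,-m)$ and their permutations show that the three functions $n_e$ at a node
coincide and are odd. The triples $(m,m',-m-m')$ show that they are additive.
Since $K_{3,3}$ is connected, there is a single $p\in\Z_N$ with $n_e(m)=-pm$ for
all $e$ and $m$.

\textsl{Step 3: Collecting the charges.}
Let $x_e^\pm\in Y_e^\pm$ be the vertex at height $\pm23L$ on the line through
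$E_e$. Split $\ell(\gamma)=\sum_e\ell_e+\sum_\nu\ell_\nu$, where $\ell_e$ is the
part between $x_e^-$ and $x_e^+$, and $\ell_\nu$ is the remaining part in
$R_\nu$. Then $\partial\ell_\nu$ is supported on the points $x_e^\pm$ in
$R_\nu$, where it takes the values $\mp\gamma_e$.

Fix one of the sets $Y=Y_e^\pm$, and write $x=x_e^\pm$. For
$s\in\Z_N^{Y\setminus\{x\}}$, let $\Pi_s$ project onto $G_y=\zeta^{s_y}$ for all
$y\in Y\setminus\{x\}$. Choose a chain $q_s$ on the links joining points of $Y$
with $\partial q_s=s$ on $Y\setminus\{x\}$. Add an ancilla at $O_e^\pm$ with
basis $|s\rangle$ and initial state $|0\rangle$, and define the unitary
\[
J_e^\pm=\Big(\sum_sZ(q_s)\otimes|s\rangle\langle s|\Big)
\Big(\sum_{s,s'}\Pi_s\otimes|s'+s\rangle\langle s'|\Big).
\]
It is supported in $O_e^\pm(4)$. By \eqref{eq:GZ} it commutes with $G(Y)$, with
$G_y$ for $y\notin Y$, and with all $Z(\ell_\nu)$. If the ancilla starts in
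$|0\rangle$, then the output is fixed by $G_y$ for all $y\in Y\setminus\{x\}$.
Put
\[
\tilde c_e=J_e^+J_e^-\,a_e^*\,Z(-p\ell_e),\qquad
\tilde d_\nu=Z(p\ell_\nu)\Big(\prod_{e\in\nu}J_e^\pm\Big)b_\nu ,
\]
with the upper sign for rows and the lower sign for columns. The $Z(\ell_\nu)$
commute with the $a_e$, since their supports are disjoint. So \eqref{eq:Phi}
yields
\begin{equation}\label{eq:tilde}
\prod_e\tilde c_e\,Z(p\ell(\gamma))M(\gamma)\psi\approx
Q(\gamma)\prod_\nu\tilde d_\nu\,\psi .
\end{equation}

\medskip

\noindent
\textsl{Claim:}
The projection $P$ onto the vectors fixed by all $G_y$ changes the two sides of
\eqref{eq:tilde} by $o(1)$.

\medskip

We check this on the right-hand side. For vertices outside the sets $Y_e^\pm$ it
follows from \eqref{eq:out}. On $Y_e^\pm\setminus\{x_e^\pm\}$ Gauss's law holds
exactly. This leaves the eighteen vertices $x_e^\pm$. After the unitaries $J$
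have been applied to $\Phi$, the Gauss operator at $x_e^\pm$ acts as
$G(Y_e^\pm)$, hence as $\zeta^{\mp p\gamma_e}$ up to $o(1)$ by
\eqref{eq:charge}. By \eqref{eq:GZ}, the factor $Z(p\ell_\nu)$ contributes
$\zeta^{\pm p\gamma_e}$. This proves the claim.

\textsl{Step 4: Averaging.}
Let $\bar c_e$ and $\bar d_\nu$ be the averages of $\tilde c_e$ and $\tilde
d_\nu$ over all gauge transformations. They are gauge invariant contractions in
the same boxes. Since the boxes within each product are far apart, applying $P$
to \eqref{eq:tilde} replaces every factor by its average. By the claim, both
resulting vectors have norm $\approx1$.

Take the polar decompositions of $\bar c_e$ and $\bar d_\nu$ in the
finite-dimensional algebras of gauge invariant operators of their boxes, with
unitary polar parts. A positive contraction $A$ and a unit vector $\xi$ satisfy
$\|\xi-A\xi\|^2\leq1-\|A\xi\|^2$. Hence the positive parts $\prod_e|\bar c_e|$
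and $\prod_\nu|\bar d_\nu|$ may be dropped. We let $c_e^*$ and $d_\nu$ be the
unitary parts.
\end{proof}

\section{The anomaly}
\label{sec:anomaly}

We keep the setting of Section~\ref{sec:networks} and assume in addition that
$\omega$ is self-dual. Passing to a subsequence of scales $L$, we may take $p$
to be independent of $L$. In Section~\ref{subsec:linking} we derive a constraint
on $p$, and in Section~\ref{subsec:even} we exclude even $N$.

\subsection{The dual network}
\label{subsec:linking}

Self-duality gives $\|s\psi\|=\|D(s)\psi\|$ for all $s\in\Sy$, so we may apply
$D$ to the operators in \eqref{eq:dyon}. By Lemma~\ref{lem:D}, for large $L$ the
elements $D(c_e(m))$ and $D(d_\nu(\gamma_\nu))$ are represented by gauge
invariant unitaries $c'_e(m)$ in $E_e(5)$ and $d'_\nu(\gamma_\nu)$ in
$R_\nu(5)$. On the left-hand side,
\[
D\big(Z(p\ell(\gamma))M(\gamma)\big)=M(-p\gamma)\,Z(T\ell(\gamma))
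=\zeta^{\,p\lk(\gamma)}\,Z(T\ell(\gamma))\,M(-p\gamma),
\]
where $\lk(\gamma)=\langle\tau\ell(\gamma),v(\gamma)\rangle$ is the linking
number of the network with its translate by $(\frac12,\frac12,\frac12)$. Thus
\begin{equation}\label{eq:dual}
Z\big(T\ell(\gamma)\big)M(-p\gamma)\psi\approx\zeta^{-p\lk(\gamma)}\,
Q(\gamma)\prod_ec'_e(\gamma_e)\prod_\nu d'_\nu(\gamma_\nu)\,\psi .
\end{equation}

\begin{lemma}\label{lem:square}
We have $p^2=-1$ in $\Z_N$.
\end{lemma}

\begin{proof}
Let $\gamma_{11}=\gamma_{22}=1$ and $\gamma_{12}=\gamma_{21}=-1$, with all other
entries zero. Then $\ell=\ell(\gamma)$ is a loop which projects onto the
boundary of the square $[100L,200L]^2$. Compare \eqref{eq:dyon} for the flow
$-p\gamma$ with \eqref{eq:dual} for $\gamma$. We obtain
\[
Z(-p^2\ell)M(-p\gamma)\psi\approx s\psi,\qquad
Z(T\ell)M(-p\gamma)\psi\approx s'\psi,
\]
where $s,s'$ are products of gauge invariant unitaries in the boxes $E_e(5)$ and
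$R_\nu(5)$. So the unitary $A=s'^*Z(T\ell+p^2\ell)\,s$ satisfies
$\omega(A)\approx1$.

Let $\delta u$ be an infinite vertical flux line of weight $1$ next to
$(150L,150L,0)$. It is at distance at least $40L$ from all boxes, so the dressed
sites near the support of $A$ are empty in $\omega^u$. Hence
$\omega^u(A)\approx\omega(A)$.

On each box $u$ is a coboundary, so $\Ad X(u)^*$ fixes $s$ and $s'$. Moreover
$\langle\ell,u\rangle=\langle T\ell,u\rangle=\pm1$, since both loops wind once
around the line. Therefore $\omega^u(A)=\zeta^{\pm(1+p^2)}\omega(A)$, and the
lemma follows.
\end{proof}

\subsection[Even $N$]{Even $\boldsymbol{N}$}
\label{subsec:even}

Suppose that $N$ is even. By Lemma~\ref{lem:square}, both $p$ and $N/2$ are odd.
For $\sigma\in S_3$ with permutation matrix $\mathsf P_\sigma$, consider the
flow
\[
\gamma^\sigma=\tfrac N2\,(\mathsf P_\sigma+\mathsf P_{\mathrm{id}}).
\]
It satisfies $\pm p\gamma^\sigma=\gamma^\sigma$. Its row $i$ depends only on
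$\sigma(i)$, and its column $j$ only on $\sigma^{-1}(j)$. Consequently:
\begin{equation}\label{eq:magic}
\begin{minipage}{0.8\textwidth}
for each node $\nu$, the triple $\gamma^\sigma_\nu$ takes each of its three
values once on the even and once on the odd permutations.
\end{minipage}
\end{equation}
No single node can tell the even from the odd permutations, but the linking
number can.

\begin{lemma}\label{lem:sign}
$\zeta^{-p\lk(\gamma^\sigma)}=\sgn\sigma$.
\end{lemma}

\begin{proof}
Let $g=\mathsf P_\sigma+\mathsf P_{\mathrm{id}}$ modulo $2$. As $p$ and $N/2$
are odd, the left-hand side is $(-1)^n$, where $n$ is the linking number modulo
$2$ of the network of $g$ with its translate. This is the number of places where
the translate passes over the network in the vertical projection. Only a
translated row can pass over a column. Row $i$ does so over column $j$ at the
point $(100iL+\frac12,100jL)$, where the two have weights $\sum_{j'<j}g_{ij'}$
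and $\sum_{i'\leq i}g_{i'j}$. Hence
\[
n=\sum_{i,j}\Big(\sum_{j'<j}g_{ij'}\Big)\Big(\sum_{i'\leq i}g_{i'j}\Big)
\pmod 2 .
\]
The number of non-zero terms is $0$ for the identity, $1$ for each
transposition, and $2$ for each $3$-cycle.
\end{proof}

The next lemma shows that operations on the edges and nodes cannot produce this
sign. For each node let $\Hi_\nu$ be a finite-dimensional Hilbert space with
three distinguished tensor factors $\Hi_{e,\nu}$, $e\in\nu$. For an edge $e$
with row $\nu$ and column $\nu'$ put $\Hi_e=\Hi_{e,\nu}\otimes\Hi_{e,\nu'}$.

\begin{lemma}\label{lem:local}
Let $\Phi_\sigma=\bigotimes_\nu\phi_\nu(\gamma^\sigma_\nu)$ and
$\Phi'_\sigma=\bigotimes_\nu\phi'_\nu(\gamma^\sigma_\nu)$ be products of unit
vectors. Assume that the reduced state of $\Phi_\sigma$ on $\Hi_e$ depends only
on $\gamma_e^\sigma$, up to $o(1)$. Let $g_e(m)$ be unitaries on $\Hi_e$ and
$\eps_\sigma$ phases with
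\[
\prod_eg_e(\gamma_e^\sigma)\,\Phi_\sigma\approx\eps_\sigma\Phi'_\sigma
\qquad\text{for all }\sigma\in S_3 .
\]
Then $\prod_{\sigma\text{ even}}\eps_\sigma\approx\prod_{\sigma\text{
odd}}\eps_\sigma$.
\end{lemma}

\begin{proof}
Fix $\sigma$ and an edge $e$ with row $\nu$ and column $\nu'$. Then
\[
g_e\Phi_\sigma\approx\eps_\sigma\prod_{e'\neq e}g_{e'}^*\,\Phi'_\sigma .
\]
Divide the nodes into two groups: $\nu$ with the two columns other than $\nu'$,
and $\nu'$ with the two rows other than $\nu$. An edge $e'\neq e$ which meets
$\nu$ or $\nu'$ lies within one group. The remaining $g_{e'}$ do not affect the
reduced state on $\Hi_\nu\otimes\Hi_{\nu'}$. So on the right-hand side this
reduced state is a product, while on the left-hand side it is pure. It follows
that $g_e(\phi_\nu\otimes\phi_{\nu'})\approx\tilde\phi_\nu\otimes\tilde\phi_{\nu'}$
for some unit vectors $\tilde\phi_\nu,\tilde\phi_{\nu'}$.

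Up to $o(1)$, the vectors $\tilde\phi_\nu$ and $\phi_\nu$ have the same reduced
state on the complement of $\Hi_{e,\nu}$, and likewise for $\nu'$. Uhlmann's
theorem gives unitaries $u_{e,\nu}$ on $\Hi_{e,\nu}$ and $u_{e,\nu'}$ on
$\Hi_{e,\nu'}$ with
\[
g_e(\gamma_e^\sigma)\,\Phi_\sigma\approx u_{e,\nu}\,u_{e,\nu'}\,\Phi_\sigma .
\]
The norm of the difference of the two sides is determined by the reduced state
on $\Hi_e$. By assumption, the same two unitaries therefore work for all
$\sigma$ with the same value of $\gamma_e^\sigma$.

Operators belonging to different edges commute, so we can make this replacement
for all nine edges. We obtain
\[
\eps_\sigma\approx\prod_\nu\Big\langle\phi'_\nu(\gamma_\nu^\sigma),\
\prod_{e\in\nu}u_{e,\nu}(\gamma_e^\sigma)\,\phi_\nu(\gamma_\nu^\sigma)
\Big\rangle .
\]
The factor for $\nu$ depends only on $\gamma_\nu^\sigma$, and \eqref{eq:magic}
concludes the proof.
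\end{proof}

We can now prove that (i) implies (iii).

\begin{theorem}\label{thm:nogo}
If there is a self-dual invertible state, for any spectators and any $\alpha$,
then every prime factor of $N$ is congruent to $1$ modulo $4$.
\end{theorem}

\begin{proof}
Add the inverse system to the spectators and let the duality act trivially on
it. We may thus assume that the state is short-range entangled. By
Lemma~\ref{lem:square}, $-1$ is a square modulo every prime factor of $N$. It
remains to exclude that $N$ is even.

Suppose that it is, and let $\gamma=\gamma^\sigma$ and $\ell=\ell(\gamma)$. By
\eqref{eq:dyon}, \eqref{eq:dual} and Lemma~\ref{lem:sign},
\[
Z(T\ell-\ell)\prod_ec_e\prod_\nu d_\nu\,\psi\approx
\sgn\sigma\,\prod_ec'_e\prod_\nu d'_\nu\,\psi .
\]
Write $Z(T\ell-\ell)=\prod_eZ_e\prod_\nu Z_\nu$, where $Z_e$ collects the links
in $E_e(5)$ and $Z_\nu$ the remaining links in $R_\nu(5)$. These factors depend
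only on $\gamma_e$ and $\gamma_\nu$, respectively, and the $Z_\nu$ commute with
all $c_e$. Hence
\begin{equation}\label{eq:final}
\prod_e\big(c_e'^*Z_ec_e\big)\,\Phi_\sigma\approx\sgn\sigma\;\Phi'_\sigma,
\qquad\Phi_\sigma=\prod_\nu Z_\nu d_\nu\,\psi,\quad
\Phi'_\sigma=\prod_\nu d'_\nu\,\psi .
\end{equation}
By \eqref{eq:dyon} we also have
\[
\Phi_\sigma\approx Q(\gamma)^{-1}\prod_\nu Z_\nu\prod_ec_e^*\,
Z(\ell)M(\gamma)\psi .
\]
Together with Lemma~\ref{lem:flux}(i), this shows that the bare reduced state of
$\Phi_\sigma$ on $E_e(7)$ depends only on $\gamma_e$, up to $o(1)$.

Now replace the unitaries in \eqref{eq:final} by dressed unitaries in $E_e(6)$
and $R_\nu(6)$. Assign the dressed sites of $E_e(6)$ at positive height to the
row of $e$, and the others to its column. This defines the factors
$\Hi_{e,\nu}$. Let $\Hi_\nu$ be the Hilbert space of all dressed sites which lie
in $R_\nu(6)$ or were assigned to $\nu$. Since $\psi$ is a product vector for
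the dressed sites, Lemma~\ref{lem:local} applies with $\eps_\sigma=\sgn\sigma$.
It gives $1\approx-1$, a contradiction.
\end{proof}

\begin{corollary}
Let $N$ be even or have a prime factor congruent to $3$ modulo $4$. If a
self-dual Hamiltonian has an invertible ground state $\omega$, then
$\omega\circ D$ is a different ground state. In particular this applies to
Wegner's $\Z_2$ model and all its self-dual deformations.
\end{corollary}

\section{Self-dual models}
\label{sec:models}

In this section all prime factors of $N$ are $1$ modulo $4$. Then $2$ is
invertible in $\Z_N$, and by Hensel's lemma and the Chinese remainder theorem
there is $k\in\Z_N$ with $k^2=-1$. Lemma~\ref{lem:square} suggests binding $k$
units of charge to each unit of flux. The difficulty is that $D$ also moves
operators by half a lattice spacing. After introducing notation in
Section~\ref{subsec:weyl}, we account for this in Section~\ref{subsec:root} by a
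square root of the translation $T$. The model is constructed in
Section~\ref{subsec:model}.

\subsection{Weyl operators}
\label{subsec:weyl}

Let $R=\Z_N[T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$ be the ring of translations, so
$T=T_1T_2T_3$. A free $R$-module $V$ with a finite basis describes a system with
one qudit for each translate of each basis element, and it has a standard
$\Z_N$-valued pairing. A $\Z_N$-bilinear form on $V$ is \textsl{local} if it is
translation invariant and of finite range. Equivalently, it equals
$\langle\Gamma-,-\rangle$ for an $R$-linear map $\Gamma$.

For $(x,z)\in\Pa(V):=V\oplus V$ put $\mathsf w(x,z)=\zeta^{\langle
z,x\rangle/2}X(x)Z(z)$. Then
\[
\mathsf w(\xi)\mathsf w(\xi')=\zeta^{\Omega(\xi,\xi')/2}\,\mathsf w(\xi+\xi'),
\qquad\Omega\big((x,z),(x',z')\big)=\langle z,x'\rangle-\langle z',x\rangle .
\]
An $R$-linear automorphism $\alpha$ of $\Pa(V)$ which preserves $\Omega$ defines
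a quantum cellular automaton $\mathsf w(\xi)\mapsto\mathsf w(\alpha\xi)$.

For the links we have $V=C^1$. The Gauss operators form the submodule
$\Ga=\delta C^0\oplus0$, and $\Ga^\perp=C^1\oplus\partial C^2$. By
\eqref{eq:tau} and \eqref{eq:D} we have $D(\mathsf w(\xi))=\mathsf w(\mathsf
d\xi)$, where
\[
\mathsf d\colon\Ga^\perp/\Ga\longrightarrow\Ga^\perp/\Ga,\qquad
(u,\partial v)\longmapsto(-\tau v,\partial\tau u).
\]
This map preserves $\Omega$ and satisfies $\mathsf d^2=-T$.

\subsection{A square root of the translation}
\label{subsec:root}

Labelling each cell by its least corner identifies $C^\bullet$ with the exterior
algebra of $R^3$. The coboundary is multiplication by the vector with entries
$T_i^{-1}-1$. Let $h$ be contraction with the covector
$-T\cdot(1,T_1^{-1},T_1^{-1}T_2^{-1})$. Then
\begin{equation}\label{eq:homotopy}
\delta h+h\delta=T-1,\qquad h^2=0 .
\end{equation}
The first entry of the covector is a unit, so $C_h=\ker(h\colon C^1\to C^0)$ is
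free of rank~$2$. We fix a basis of $C_h$ and set
\[
U=C^1\oplus C_h,\qquad V=C_h\oplus C^2\oplus C^3 .
\]
Consider the $R$-linear maps
\begin{align*}
\mathsf t&\colon V\to V,&(w,b,c)&\mapsto(hb-w,\ b+\delta w+hc,\ \delta b-c),\\
\mathsf s&\colon U\to U,&(u,w)&\mapsto(u+w,\ h\delta u-w),\\
\iota&\colon U\to V,&(u,w)&\mapsto(w,\ \delta u,\ 0),\\
\mu&\colon U\to\Ga^\perp,&(u,w)&\mapsto\big(u,\ k\,\partial\tau^{-1}(u+w)\big).
\end{align*}

\begin{lemma}\label{lem:root}
\begin{enumerate}
\item $\mathsf t^2=T$ and $\mathsf t\iota=\iota\mathsf s$. Modulo $\Ga$ we have
$\mathsf d\mu=-k\mu\mathsf s$.
\item There is a local alternating form $\kappa$ on $V$ which is invariant under
$-k\mathsf t$ and satisfies $\kappa(\iota y,\iota y')=\Omega(\mu y,\mu y')$ for
all $y,y'\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:homotopy} and $hw=0$,
\[
\mathsf t^2(w,b,c)=(w+h\delta w,\ b+\delta hb+h\delta b,\ c+\delta hc)=T(w,b,c).
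\]
The identity $\mathsf t\iota=\iota\mathsf s$ is immediate. Next,
$\partial\tau^{-1}\delta=0$ on $C^0$ by \eqref{eq:tau}, so
\[
\mu\mathsf s(u,w)=\big(u+w,\ k\,\partial\tau^{-1}(Tu-\delta hu)\big)
=(u+w,\ k\,\partial\tau u).
\]
Multiplying by $-k$ gives $(-k(u+w),\partial\tau u)=\mathsf d\mu(u,w)$.

(ii) For $y=(u,w)$ and $y'=(u',w')$ we have
\[
\Omega(\mu y,\mu y')=k\langle\tau^{-1}(u+w),\delta u'\rangle
-k\langle\tau^{-1}(u'+w'),\delta u\rangle .
\]
By \eqref{eq:tau}, $\langle\tau^{-1}u',\delta u\rangle=\langle\tau u,\delta
u'\rangle$. So the terms without $w,w'$ add up to
\[
k\langle\tau^{-1}(1-T)u,\delta u'\rangle
=-k\langle\tau^{-1}h\delta u,\delta u'\rangle .
\]
Hence the local form
\[
\big((w,b,c),(w',b',c')\big)\longmapsto
k\langle\tau^{-1}(w-hb),b'\rangle-k\langle\tau^{-1}w',b\rangle
\]
has the required pullback along $\iota$. So does its alternating part
$\kappa_1$. By (i), so does the pullback $\kappa_2$ of $\kappa_1$ along
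$-k\mathsf t$. Since $(-k\mathsf t)^2=-T$ preserves every local form, we can
take $\kappa=(\kappa_1+\kappa_2)/2$.
\end{proof}

\subsection{The Hamiltonian}
\label{subsec:model}

We add spectators in two layers. The first layer makes the operators $\mathsf
w(\mu y)$ commute. The second layer pairs up with the qudits which are then
still unconstrained.

\begin{construction}[First layer]\label{con:first}
Take spectators described by $V$, and let the duality act on $\Pa(V)$ by
\[
\alpha_1=(-k\mathsf t)\oplus\big((-k\mathsf t)^{\mathrm{tr}}\big)^{-1},
\]
where ${}^{\mathrm{tr}}$ is the transpose. This preserves $\Omega$, and
$\alpha_1^2=-T$. Define $\Gamma$ by $\langle\Gamma
x,x'\rangle=-\kappa(x,x')/2$, and put $\eta(x)=(x,\Gamma x)\in\Pa(V)$. Then
$\Omega(\eta x,\eta x')=-\kappa(x,x')$, and the invariance of $\kappa$ gives
$\alpha_1\eta=-k\eta\mathsf t$. Set
\[
\mathcal J=\big\{(\mu y,\ \eta\iota y)\ \big|\ y\in U\big\}
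\subset\Pa(C^1)\oplus\Pa(V).
\]
Taking $y\in\delta C^0\oplus0$ shows that $\mathcal J$ contains $\Ga$. By
Lemma~\ref{lem:root}, $\mathcal J$ is isotropic, and $\mathsf d\oplus\alpha_1$
maps $\mathcal J/\Ga$ into itself. It does so bijectively, because its square is
$-T$.
\end{construction}

Put $V'=C^2\oplus C^3$, so that $C^1\oplus V=U\oplus V'$.

\begin{lemma}\label{lem:circuit}
There is a translation invariant finite-depth Clifford circuit which takes
$\mathcal J$ to the module of all $X$-type operators on the qudits of $U$. In
particular it induces an $R$-linear isomorphism $\mathcal J^\perp/\mathcal
J\cong\Pa(V')$ which preserves $\Omega$.
\end{lemma}

\begin{proof}
The $X$-part of the element of $\mathcal J$ belonging to $y=(u,w)$ is
$(y;\delta u,0)\in U\oplus V'$. Apply the substitution $(u,w;b,c)\mapsto(u,w;
b-\delta u,c)$ to $X$-parts, and its inverse transpose to $Z$-parts. This is a
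product of commuting local controlled shifts. Afterwards the element has
$X$-part $(y;0)$ and $Z$-part $(Ay;A'y)$ for certain $R$-linear maps $A,A'$.
Since $\mathcal J$ is isotropic, $A$ is symmetric. The map
\[
(x,z)\longmapsto\Big(x,\ z-\begin{pmatrix}A&A'^{\,\mathrm{tr}}\\
A'&0\end{pmatrix}x\Big)
\]
is then implemented by commuting local diagonal gates, and it removes the
$Z$-parts. A translation invariant product of commuting local gates can be
arranged in finitely many layers.
\end{proof}

\begin{construction}[Second layer]\label{con:second}
The map $\mathsf d\oplus\alpha_1$ preserves $\Omega$ and $\mathcal J/\Ga$, hence
also $\mathcal J^\perp/\Ga$. So it induces an automorphism $\mathsf g$ of
$\mathcal J^\perp/\mathcal J\cong\Pa(V')$ which preserves $\Omega$ and satisfies
$\mathsf g^2=-T$. The map $\mathsf r(x,z)=(x,-z)$ on $\Pa(V')$ reverses the sign
of $\Omega$. Take further spectators described by $V'$, and let the duality act
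on them by $\alpha_2=\mathsf r\mathsf g\mathsf r$. Writing $[\xi]\in\Pa(V')$ for
the class of $\xi\in\mathcal J^\perp$, set
\[
\mathcal L=\big\{(\xi,\ \mathsf r[\xi])\ \big|\ \xi\in\mathcal J^\perp\big\}
\subset\Pa(C^1)\oplus\Pa(V)\oplus\Pa(V').
\]
Then $\Ga\subset\mathcal L$, and $\mathcal L/\Ga$ is invariant under
$\widehat{\mathsf d}=\mathsf d\oplus\alpha_1\oplus\alpha_2$. Moreover
$\widehat{\mathsf d}^{\,2}=-T$.
\end{construction}

\begin{theorem}\label{thm:model}
Let every prime factor of $N$ be congruent to $1$ modulo $4$. Take the ten
spectator qudits per vertex of Constructions~\ref{con:first}
and~\ref{con:second}, and $\alpha=\alpha_1\oplus\alpha_2$. Then there is a
translation invariant self-dual Hamiltonian with commuting finite-range Pauli
terms such that exactly one state minimises all terms. This state is gauge
invariant and self-dual, and a finite-depth circuit prepares it from a product
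state.
\end{theorem}

\begin{proof}
After the circuit of Lemma~\ref{lem:circuit}, $\mathcal L$ is generated by the
operators $X$ on the qudits of $U$, and by $X\otimes X$ and $Z\otimes Z^{-1}$ on
corresponding qudits of the two copies of $V'$. These stabilise exactly one
state, a product of single-qudit states and Bell pairs. So there is exactly one
state $\omega$ with $\omega(\mathsf w(\xi))=1$ for all $\xi\in\mathcal L$, and a
finite-depth circuit prepares it. It is gauge invariant because
$\Ga\subset\mathcal L$. The state $\omega\circ D$ has the same defining
property, so $\omega$ is self-dual.

Choose finitely many generators $\xi_a$ of the $R$-module $\mathcal L$, and
representatives $\xi'_a\in\mathcal L$ of $\widehat{\mathsf d}\xi_a$. Let
$\mathsf H$ be the sum of all translates of the terms
\[
-\mathsf w(\xi_a)-\mathsf w(-\xi_a)\qquad\text{and}\qquad
-\mathsf w(\xi'_a)-\mathsf w(-\xi'_a).
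\]
These commute, and $\omega$ is the only state which minimises all of them. The
duality takes each term of the first kind to the corresponding term of the
second kind. Since $\widehat{\mathsf d}^{\,2}=-T$, it takes the latter to a
translate of the former. Thus $\mathsf H$ is self-dual.
\end{proof}

This shows that (iii) implies (ii). The state in (ii) is self-dual by
uniqueness, so (ii) implies (i). Together with Theorem~\ref{thm:nogo}, this
proves the theorem stated in the introduction.

\begin{remark}
In our models $D^2$ is charge conjugation times translation by $(1,1,1)$,
exactly as for the pure gauge field. The duality does act non-trivially on the
spectators. That Wegner duality mixes with non-trivial quantum cellular automata
is shown in \cite{IWFS}. We have not decided whether, for the values of $N$ in
Theorem~\ref{thm:model}, a self-dual invertible state exists without spectators.
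\end{remark}

\begin{thebibliography}{99}

\bibitem{ABCGR}
A.~Antinucci, F.~Benini, C.~Copetti, G.~Galati, G.~Rizi,
\textsl{Anomalies of non-invertible self-duality symmetries: fractionalization
and gauging}, arXiv:2308.11707.

\bibitem{ACL}
A.~Apte, C.~C\'ordova, H.\,T.~Lam,
\textsl{Obstructions to gapped phases from non-invertible symmetries},
Phys. Rev. B \textbf{108} (2023), 045134, arXiv:2212.14605.

\bibitem{ANW}
P.~Arrighi, V.~Nesme, R.~Werner,
\textsl{Unitarity plus causality implies localizability},
J. Comput. System Sci. \textbf{77} (2011), 372--378.

\bibitem{BMNS}
S.~Bachmann, S.~Michalakis, B.~Nachtergaele, R.~Sims,
\textsl{Automorphic equivalence within gapped phases of quantum lattice
systems}, Commun. Math. Phys. \textbf{309} (2012), 835--871.

\bibitem{BR}
O.~Bratteli, D.\,W.~Robinson,
\textsl{Operator Algebras and Quantum Statistical Mechanics 1}, 2nd ed.,
Springer, 1987.

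\bibitem{CCHLS}
Y.~Choi, C.~C\'ordova, P.-S.~Hsin, H.\,T.~Lam, S.-H.~Shao,
\textsl{Non-invertible duality defects in 3+1 dimensions}, arXiv:2111.01139.

\bibitem{CHZ}
C.~C\'ordova, P.-S.~Hsin, C.~Zhang,
\textsl{Anomalies of non-invertible symmetries in (3+1)d}, arXiv:2308.11706.

\bibitem{GST}
P.~Gorantla, S.-H.~Shao, N.~Tantivasadakarn,
\textsl{Tensor networks for non-invertible symmetries in 3+1d and beyond},
arXiv:2406.12978.

\bibitem{Haah}
J.~Haah,
\textsl{Commuting Pauli Hamiltonians as maps between free modules},
Commun. Math. Phys. \textbf{324} (2013), 351--399.

\bibitem{HKR}
J.\,M.~Harrison, J.\,P.~Keating, J.\,M.~Robbins,
\textsl{Quantum statistics on graphs}, arXiv:1101.1535.

\bibitem{IWFS}
K.~Inamura, O.~Wojdel, L.~Fidkowski, S.~Sch\"afer-Nameki,
\textsl{Non-invertible symmetries mixing with Witt non-trivial quantum cellular
automata}, arXiv:2607.21698.

\bibitem{KOZ}
J.~Kaidi, K.~Ohmori, Y.~Zheng,
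\textsl{Kramers--Wannier-like duality defects in (3+1)d gauge theories},
arXiv:2111.01141.

\bibitem{KSY}
A.~Kapustin, N.~Sopenko, B.~Yang,
\textsl{A classification of invertible phases of bosonic quantum lattice systems
in one dimension}, J. Math. Phys. \textbf{62} (2021), 081901.

\bibitem{KLXHC}
R.~Kobayashi, Y.~Li, H.~Xue, P.-S.~Hsin, Y.-A.~Chen,
\textsl{Generalized statistics on lattices}, arXiv:2412.01886.

\bibitem{KNY}
M.~Koide, Y.~Nagoya, S.~Yamaguchi,
\textsl{Non-invertible topological defects in 4-dimensional $\Z_2$ pure lattice
gauge theory}, arXiv:2109.05992.

\bibitem{Levin}
M.~Levin,
\textsl{Constraints on order and disorder parameters in quantum spin chains},
Commun. Math. Phys. \textbf{378} (2020), 1081--1106.

\bibitem{Matsui}
T.~Matsui,
\textsl{The split property and the symmetry breaking of the quantum spin chain},
Commun. Math. Phys. \textbf{218} (2001), 393--416.

\bibitem{Mermin}
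N.\,D.~Mermin,
\textsl{Simple unified form for the major no-hidden-variables theorems},
Phys. Rev. Lett. \textbf{65} (1990), 3373--3376.

\bibitem{Polya}
G.~P\'olya, \textsl{Aufgabe 424}, Arch. Math. Phys. (3) \textbf{20} (1913), 271.

\bibitem{SSS}
N.~Seiberg, S.~Seifnashri, S.-H.~Shao,
\textsl{Non-invertible symmetries and LSM-type constraints on a tensor product
Hilbert space}, SciPost Phys. \textbf{16} (2024), 154.

\bibitem{SS}
S.~Seifnashri, S.-H.~Shao,
\textsl{Non-invertible quantum cellular automata I: Microscopic definition of
non-invertible symmetries}, arXiv:2611.22928.

\bibitem{Uhlmann}
A.~Uhlmann,
\textsl{The ``transition probability'' in the state space of a $*$-algebra},
Rep. Math. Phys. \textbf{9} (1976), 273--279.

\bibitem{Wegner}
F.\,J.~Wegner,
\textsl{Duality in generalized Ising models and phase transitions without local
order parameters}, J. Math. Phys. \textbf{12} (1971), 2259--2272.

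\bibitem{ZHY}
J.-Y.~Zhang, X.-Y.~Huang, P.~Ye,
\textsl{Lieb--Schultz--Mattis theorem for Kramers--Wannier self-dual qubit
chains}, arXiv:2612.39163.

\end{thebibliography}

\end{document}
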